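# Bath entanglement and permanent protection of the central spin in the Gaudin model with inhomogeneous couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which initial bath states prevent decoherence in the central-spin model with inhomogeneous Heisenberg couplings at zero field. No unentangled bath of $N$ spins does so: the time-averaged entanglement fidelity of the central spin is at most $1/2+N^{-1/2}$. In contrast, a bath of Bell pairs formed from spins with neighbouring couplings preserves every state of the central spin *for all times*, with an error of order $1/N$ for a smooth coupling profile. For an arbitrary bath state, the largest infidelity ever reached equals the truncated mean square of the initial Overhauser field, up to logarithms and a factor depending on the ratio of the extreme couplings. For exponentially distributed couplings, no bath state outperforms the Bell pairs by more than logarithms. The proofs rest on inequalities between the conserved charges, obtained from conformal mapping.

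## 1. Introduction

In the Gaudin model at zero field, a central spin interacts with $N\ge2$ bath spins through

$$H=\mathbf S_0\cdot\mathbf B,\qquad \mathbf B=\sum_{j=1}^N A_j\mathbf S_j .\tag{1}$$

All spins have length $1/2$, and $\mathbf B$ is the Overhauser field. The couplings are positive but otherwise arbitrary, and $\Lambda=A_{\max}/A_{\min}$. The model is integrable [1], and it is the standard description of an electron spin that loses its coherence to the nuclei of a quantum dot [2, 3].

Bortz and Stolze [4] solved the dynamics for homogeneous couplings. They found that an unpolarized product state of the bath screens the central spin. An eigenstate of the total bath spin $\mathbf S_b=\sum_j\mathbf S_j$ instead produces undamped oscillations, or no motion at all if $S_b=0$. They asked how far bath entanglement protects the central spin, whether the eigenstate property or the entanglement is responsible, and what happens for inhomogeneous couplings. In that last case $\mathbf S_b^2$ is not conserved, so their mechanism of protection is lost.

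Since then, inhomogeneous baths have been treated by evaluating the Bethe ansatz for few flipped spins or for baths of moderate size [5–8]. Mazur's inequality shows that a fraction of the polarization survives on time average in a completely mixed bath [9, 10]. Protection by bath entanglement has been examined for permutation-symmetric baths [11] and for GHZ and W states [12]. Dark states preserve a central spin that points along one axis [13, 14]. They are exact for XX or homogeneous couplings, while their persistence elsewhere has been studied numerically and perturbatively [14].

Closest to the present work is the idea of quieting the bath by preparing it in a many-body singlet or in singlet pairs [15–17]. A small Overhauser field clearly slows down the initial decay. For inhomogeneous couplings, however, the central spin drives the bath out of the singlet sector. To our knowledge, no bound on the resulting damage was known that holds uniformly in time and in $N$.

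We obtain such a bound here, together with its converse. The results are as follows.

An unentangled bath always reduces the time-averaged fidelity to at most the classical value $1/2$, up to $N^{-1/2}$. This holds for all couplings and all polarizations.

If the bath starts in a singlet, $\mathbf S_b^2$ is bounded at all times by conserved quantities, with a constant independent of $N$. The frozen central spin of [4] therefore survives strong inhomogeneity, provided the singlet is matched to the couplings.

For a general bath state, a single static expectation value decides, up to logarithms, how well the central spin is protected. Neither entanglement nor the eigenstate property is sufficient.

Section 2 states these results and discusses examples, and Section 3 lists the remaining questions. The derivations are collected in the appendices.

## 2. Results

We set $\hbar=1$ and $\mathbf J=\mathbf S_0+\mathbf S_b$. The central spin and the bath are initially uncorrelated. To test all states of the central spin at once, we prepare it in a singlet $|s\rangle$ with a reference spin $\mathbf S_R$ that does not evolve. With $P=\frac14-\mathbf S_0\cdot\mathbf S_R$ and $\Psi=|s\rangle\otimes\phi$, where $\phi$ is the bath state, define

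$$F(t)=\|Pe^{-iHt}\Psi\|^2,\qquad \Delta=\sup_{t}\,[1-F(t)] .\tag{2}$$

Thus $F$ is the entanglement fidelity. Perfect storage means $F=1$, while measuring the spin and preparing it anew achieves at most $F=1/2$. Mixed bath states are included by purifying them with a spectator system.

An overbar denotes the infinite-time average, and $\langle\cdot\rangle_0$ an expectation value in the initial bath state. The letters $C,c$ denote positive numerical constants.

Since $PHP=0$ and $\|H\Psi\|^2=\frac14\langle\mathbf B^2\rangle_0$, one has the elementary estimate

$$1-F(t)\le\tfrac14\langle\mathbf B^2\rangle_0\,t^2 ,\tag{3}$$

which is sharp as $t\to0$. Our aim is to remove the factor $t^2$.

### 2.1 Initial product state

**Theorem 1.** *For every bath state,*

$$\overline F\le\frac12+\frac12\Big\langle\frac1{2S_b+1}\Big\rangle_0 .\tag{4}$$

*If the bath state is a product of arbitrary single-spin states, or a mixture of such products, then*

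$$\overline F\le\frac12+\frac1{\sqrt N}.\tag{5}$$

The proof is in Appendix A. The constant $1/2$ cannot be lowered, because homogeneous couplings give $\overline F=\frac12+\frac12\langle(2S_b+1)^{-2}\rangle_0$.

Equation (4) also implies

$$\Delta\ge\tfrac14\,\mathrm{Prob}_0(S_b\ne0).\tag{6}$$

A protecting bath must therefore be entangled, and it must be close to a singlet.

### 2.2 Initial bath singlet

If $\phi$ is a singlet, the evolution takes place in the space $\mathcal H_s$ of rotation-invariant states of reference spin, central spin and bath. On this space

$$\mathbf J^2=\tfrac34,\qquad 1-P=\tfrac12\mathbf S_b^2=-\mathbf S_0\cdot\mathbf S_b .\tag{7}$$

By rotational symmetry the central spin is merely depolarized:

$$\rho_0(t)=\big(1-\tfrac43p\big)\rho_0(0)+\tfrac23\,p\,\mathbb 1,\qquad p=1-F(t).\tag{8}$$

From now on the energy unit is such that $A_{\max}=1/2$. We put $x_j=1/A_j$ and $r=4\Lambda$, so that $2\le x_j\le r/2$, and define

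$$\mathbf X(u)=\sum_{j=1}^N\frac{u}{u-x_j}\,\mathbf S_j,\qquad \kappa(u)=\big(\mathbf S_0+\mathbf X(u)\big)^2-\tfrac34 .\tag{9}$$

The $\kappa(u)$ are Gaudin's charges [1]. They commute with each other, and $\kappa(u)=-2uH+O(u^2)$.

**Theorem 2.** *Let $\mathcal U=[-2r,-1]\cup\{1,r\}$. Every state in $\mathcal H_s$ satisfies*

$$\tfrac12\langle\mathbf S_b^2\rangle\le r^8\max_{u\in\mathcal U}\langle\kappa(u)\rangle .\tag{10}$$

*Consequently, for every initial bath singlet,*

$$\Delta\le r^8\max_{u\in\mathcal U}\langle\mathbf X(u)^2\rangle_0 .\tag{11}$$

Inequality (10) is proved in Appendices B and C. It takes the place of the conservation of $\mathbf S_b^2$ in the homogeneous model. Equation (11) follows from (7), because $\kappa(u)$ is conserved and $\langle\Psi|\mathbf S_0\cdot\mathbf X|\Psi\rangle=0$.

As an application, let $N$ be even. Divide the bath into pairs $(i,j)$ in any manner and prepare each pair in its singlet. The mismatch of the pairing is

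$$G=\sum_{(i,j)}\ln^2(A_i/A_j).$$

**Corollary.** *For every pairing,*

$$\frac{3G}{20G+64\Lambda^2}\;\le\;\Delta\;\le\;3\,(4\Lambda)^8\,G .\tag{12}$$

*Proof.* In the paired state $\langle(\sum_jw_j\mathbf S_j)^2\rangle_0=\frac34\sum_{(i,j)}(w_i-w_j)^2$. For $w=u/(u-x)$, with $u\in\mathcal U$ and $2\le x\le r/2$, we have $|\partial w/\partial\ln x|=|u|x/(u-x)^2\le2$. The upper bound now follows from (11).

For the lower bound, $PH\Psi=0$ gives

$$\sqrt{1-F(t)}\ge t\|H\Psi\|-\tfrac12t^2\|H^2\Psi\| .$$

Moreover $4H^2=\mathbf B^2-2\mathbf S_0\cdot\mathbf B_2$, where $\mathbf B_2=\sum_jA_j^2\mathbf S_j$. Optimizing $t$ yields

$$\Delta\ge\frac{\langle\mathbf B^2\rangle_0^2}{4\langle(\mathbf B^2)^2+\mathbf B_2^2\rangle_0}.$$

If $\delta_m$ is the difference of the couplings in pair $m$, then

$$\langle(\mathbf B^2)^2\rangle_0=\langle\mathbf B^2\rangle_0^2+\tfrac34\sum_{m<n}\delta_m^2\delta_n^2\le\tfrac53\langle\mathbf B^2\rangle_0^2 .$$

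Finally, $\langle\mathbf B_2^2\rangle_0\le4A_{\max}^2\langle\mathbf B^2\rangle_0$ and $\langle\mathbf B^2\rangle_0\ge\frac34A_{\min}^2G$. ∎

Consider the exponential profile $A_j\propto e^{-\gamma j/N}$ used in [7, 10], with any fixed $\gamma>0$. Pairing neighbours gives $G=\gamma^2/2N$, so $\Delta$ is of exact order $1/N$. By (8), a central spin that starts in the down state obeys

$$\langle S_0^z\rangle(t)=-\tfrac12+O(1/N),\qquad E(t)=O\big((\ln N)/N\big)$$

uniformly in $t$, where $E$ is its entanglement entropy. The same holds along every other axis. For product baths, these orders were obtained in [4] only with a macroscopic polarization. Here the bath is unpolarized and the couplings are inhomogeneous.

Pairing $j$ with $j+N/2$ gives instead $G=\gamma^2N/8$, and hence $\Delta\ge3/20-O(1/N)$. The two bath states differ only by a permutation of the spins. They have the same entanglement and the same total spin, so neither property decides whether the central spin is protected.

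### 2.3 Arbitrary initial bath state

The deciding quantity is

$$\beta=\big\langle\min\{1,\ \mathbf B^2/A_{\max}^2\}\big\rangle_0 .\tag{13}$$

**Theorem 3.** *For all $N\ge2$, all positive couplings and all bath states,*

$$\Delta\le C\,\big(\Lambda^{12}+\Lambda^2\ln^2N\big)\,\beta ,\tag{14}$$

$$\beta\le C\,\Delta\,\ln^{12}(N/\Delta).\tag{15}$$

The two inequalities are proved in Appendices D and E.

At fixed $\Lambda$, a sequence of bath states thus has $\Delta=N^{-\alpha+o(1)}$ if and only if $\beta=N^{-\alpha+o(1)}$. In particular, $t^2$ in (3) may be replaced by a time-independent factor of order $\ln^2N$. A slow initial decay guarantees that the fidelity never decays appreciably.

The Overhauser field cannot be made arbitrarily quiet. If the $x_j$ are separated by at least $d$, Appendix D gives the operator inequality

$$\mathbf B^2\ge\frac{c\,Nd^2}{r^4\ln^2N}.\tag{16}$$

For the exponential profile $d\ge2\gamma/N$. Equations (15) and (16) then show that *every* bath state has

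$$\Delta\ge\frac{c(\gamma)}{N\ln^{14}N}.$$

Multipartite entanglement of any kind can therefore improve on neighbouring Bell pairs by logarithmic factors at most.

## 3. Conclusion and outlook

We have answered the question of [4] on bath entanglement for inhomogeneous couplings of bounded ratio. Entanglement is necessary for preserving the state of the central spin. Two-spin entanglement is enough to preserve it forever, provided that it joins spins with similar couplings. For general bath states, the initial Overhauser field determines the quality of the protection up to logarithms.

We have not tried to optimize the constants, which are large, and we do not know whether the logarithms in Theorem 3 are needed. It would also be desirable to remove the dependence on $\Lambda$ in (11), since a real quantum dot contains arbitrarily weakly coupled nuclei. The proof uses integrability and rotational symmetry, so it does not cover magnetic fields or interactions within the bath.

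## Appendix A. Time average of the fidelity

We start from the identity

$$\Big[H,\sum_jA_j^{-1}\mathbf S_j\Big]=-[\mathbf S_0\cdot\mathbf S_b,\mathbf S_0]=-\tfrac12[\mathbf J^2,\mathbf S_0],$$

whose classical counterpart appears in [18]. The left side has zero time average. Hence the time-averaged operator $\overline{\mathbf S}_0$ commutes with $\mathbf J^2$, even if $H$ is degenerate.

By the Wigner–Eckart theorem, $\overline{\mathbf S}_0$ vanishes for $J=0$. In a sector with $J>0$ it equals $\Gamma\mathbf J$, where $\Gamma$ is a Hermitian scalar operator. The bound $\|\overline S{}_0^z\|\le\frac12$ gives $\|\Gamma\|\le1/2J$.

Let $s$ be the spin of $\mathbf J+\mathbf S_R$. If $J=s+\frac12$, then $\mathbf J\cdot\mathbf S_R=-(J+1)/2$. If $J=s-\frac12$, then $\mathbf J\cdot\mathbf S_R=J/2$. In both cases

$$\overline P=\tfrac14-\overline{\mathbf S}_0\cdot\mathbf S_R\le\frac12+\frac1{2(2s+1)} .$$

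In the state $\Psi$, the spin $s$ is distributed like $S_b$. This proves (4).

Let $m_0=0$ for even $N$ and $m_0=\frac12$ for odd $N$. By Schur's lemma, $\langle(2S_b+1)^{-1}\rangle_0$ is the probability that $\mathbf n\cdot\mathbf S_b=m_0$, averaged over unit vectors $\mathbf n$.

In a pure product state, $\mathbf n\cdot\mathbf S_b$ is a sum of independent two-valued variables. Its variance is $\sigma^2=\frac14\sum_j\sin^2\vartheta_j$, where $\vartheta_j$ is the angle between $\mathbf n$ and spin $j$. Fourier inversion bounds the probability by

$$\frac1{2\pi}\int_{-\pi}^{\pi}e^{-2\sigma^2\sin^2(\varphi/2)}d\varphi\le\frac{\sqrt{\pi/8}}{\sigma}\le\sqrt{\frac{\pi}{2N}}\;\frac1N\sum_j\frac1{\sin\vartheta_j},$$

where the last step is Jensen's inequality. The spherical average of $1/\sin\vartheta$ is $\pi/2$, and $(\pi/2)^{3/2}<2$. This proves (5) for product states, and mixtures follow by linearity.

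## Appendix B. Inequalities between the charges

**Eigenvalues and rational functions.** We first recall a known correspondence [19–21]. Place spins $1/2$ at distinct real points $z_i$. The operators $T(u)=\big(\sum_i\mathbf S_i/(u-z_i)\big)^2$ commute [1] and are nonnegative for real $u$. Let $\tau(u)$ be a joint eigenvalue.

With $\mathbf L(u)=\sum_{j\ne i}\mathbf S_j/(u-z_j)$, the Pauli algebra gives $(2\mathbf S_i\cdot\mathbf L)^2=\mathbf L^2+2\mathbf S_i\cdot\mathbf L'$. Therefore

$$\tau(u)=\frac{3}{4(u-z_i)^2}+\frac{e_i}{u-z_i}+e_i^2+O(u-z_i)$$

for some $e_i$. This is exactly the condition that the Frobenius solutions of $\psi''=\tau\psi$, with exponents $-\frac12$ and $\frac32$, contain no logarithm. Since $\tau=O(u^{-2})$ at infinity, $\psi\prod_i(u-z_i)^{1/2}$ is a polynomial for every solution $\psi$.

The ratio of two independent real solutions is thus a real rational function $f$ with Schwarzian derivative

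$$\{f,u\}=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2=-2\tau(u).$$

Its finite critical points are the $z_i$, and they are simple. Its local degree at infinity is $2J+1$, where $J$ is the total spin. We are free to compose $f$ with real Möbius maps.

We use the following description of such functions [21, §1.2]. In the upper half-plane $\mathbb H$, the preimage of $\mathbb R\cup\{\infty\}$ consists of disjoint arcs, each joining two different critical points. Exactly one arc ends at each simple critical point. The arcs cut $\mathbb H$ into Jordan domains, called faces. As all critical values are real, $f$ maps each face conformally onto the upper or the lower half-plane.

The next lemma is a boundary form of Nehari's inequalities for non-overlapping domains [22]; see also [23].

**Lemma 1.** *For distinct real noncritical points $u_i$ there is a positive semidefinite matrix $M$ with $M_{ii}=\tau(u_i)/3$ and $M_{ij}\le(u_i-u_j)^{-2}$ for $i\ne j$. Equality holds if $u_i$ and $u_j$ border different faces.*

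*Proof.* Let $\Omega$ be the union of the faces. Its Green function $g_\Omega(z,z')$ vanishes between different faces. Within one face it equals $\ln\big|(f(z)-\overline{f(z')})/(f(z)-f(z'))\big|\ge0$.

By Dirichlet's principle, the energy of a signed charge density $\varrho$ is

$$\iint g_\Omega\,\varrho\varrho=\sup_{\varphi\in C_c^\infty(\Omega)}\Big(2\int\varrho\varphi-\frac1{2\pi}\int|\nabla\varphi|^2\Big),$$

which increases with the domain. Hence $g_{\mathbb H}-g_\Omega$ is a positive semidefinite kernel, and it is continuous on $\Omega\times\Omega$.

Evaluate this kernel at the points $u_i+i\eta$. Off the diagonal, $g_{\mathbb H}=2\eta^2(u_i-u_j)^{-2}+o(\eta^2)$. On the diagonal, Taylor expansion gives

$$g_{\mathbb H}-g_\Omega=\ln\frac{\eta\,|f'(u+i\eta)|}{|\mathrm{Im}f(u+i\eta)|}=-\frac{\eta^2}{3}\{f,u\}+o(\eta^2).\tag{B1}$$

Divide by $2\eta^2$ and let $\eta\to0$. ∎

**Lemma 2.** *Let $R>1$, let all $x_j$ lie in $(1,R)$, and put $Q(u)=\kappa(u)+\kappa(-u)$. On $\mathcal H_s$, for every $v<0$,*

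$$Q(1)\ge0,\qquad Q(R)\ge0,\tag{B2}$$

$$\kappa(v)+\frac{R^4}{25}\,Q(1)+\frac18\,Q(R)\ge0 .\tag{B3}$$

*Proof.* By continuity we may take the $x_j$ distinct. For the points $0,x_1,\dots,x_N$ we have $u^2T(u)=\kappa(u)+\frac34$, so it suffices to consider joint eigenvalues. Because $J=\frac12$, infinity is a simple critical point of $f$.

Multiply $M_{ij}$ by $4|u_iu_j|$. The diagonal entries become $k(u)=1+\frac43\kappa(u)\ge0$, and the entries between different faces become $4|u_iu_j|/(u_i-u_j)^2$.

Let $\Omega_-,\Omega_0,\Omega_\infty$ be the faces bordering $(-\infty,0)$, $(0,1]$ and $[R,\infty)$. The arcs from $0$ and from $\infty$ show that $\Omega_-\ne\Omega_0$ and $\Omega_-\ne\Omega_\infty$. Lemma 1 at the points $\pm u$ then gives $k(u)+k(-u)-2\ge0$ for $u=1,R$. This is (B2).

For (B3) we distinguish two cases.

*Case 1: the arc from $0$ ends at some $x_j$.* The three faces are then different. Apply Lemma 1 at the points $1,-1,R$, and use the Cauchy–Schwarz inequality for the vectors $(1,-1,0)$ and $(0,0,1)$:

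$$\tfrac43Q(1)\,k(R)\ge\Big[\frac{4R}{(R-1)^2}-\frac{4R}{(R+1)^2}\Big]^2\ge\frac{256}{R^4}.$$

Also $k(R)\le2+\frac43Q(R)$. So either $Q(R)\ge6$, or $k(R)\le10$ and $R^4Q(1)\ge19.2$. Since $\kappa(v)\ge-\frac34$, each alternative implies (B3).

*Case 2: the arc from $0$ ends at $\infty$.* We show that $\kappa(v)\ge0$. The face $\Omega_-$ is bounded by this arc and the negative axis. Normalize $f$ so that $f(0)=0$, $f(\infty)=\infty$ and $f>0$ on the negative axis.

Then $f$ maps the union of $\Omega_-$, the arc and $\Omega_0$ conformally onto $\mathbb C\setminus[0,\infty)$. Hence $g=\sqrt f$ maps this union onto $\mathbb H$, and it maps the negative axis onto itself. The chain rule gives

$$\tau=\tfrac34(g'/g)^2-\tfrac12\{g,u\}.$$

The inverse $g^{-1}$ maps $\mathbb H$ into $\mathbb H$. By the Schwarz–Pick lemma, the logarithm in (B1), with $g$ in place of $f$, is nonnegative. Thus $\{g,v\}\le0$.

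By reflection, $g^{-1}$ also maps $\mathbb C\setminus[0,\infty)$ into itself. The hyperbolic density of this domain at a negative point $z$ is $1/(2|z|)$. The Schwarz–Pick lemma now gives $|g'(v)/g(v)|\ge1/|v|$.

Therefore $\tau(v)\ge3/(4v^2)$, that is, $\kappa(v)\ge0$. Together with (B2) this proves (B3). ∎

## Appendix C. Proof of Theorem 2

Lemma 2 holds for all couplings. We apply it, in one and the same state, to slightly deformed couplings. The deformed charges contain $\mathbf S_b^2$, which is how this non-conserved operator gets bounded.

**The deformation.** Put

$$\theta=\frac1{2r^4},\qquad\eta=\pm\theta,\qquad m_\eta(u)=\frac{u+\eta}{1+\eta u}.$$

The map $m_\eta$ fixes $\pm1$ and is increasing on $[-2r,2r]$. Let $\kappa^\eta$ and $Q^\eta$ belong to the points $m_\eta(x_j)$, which lie in $(1,m_\eta(r))$.

Direct substitution gives

$$\frac{m_\eta(u)}{m_\eta(u)-m_\eta(x)}=a\,\frac u{u-x}-b,\qquad a=\frac{(1+\eta u)(1+\eta/u)}{1-\eta^2},\quad b=\frac{\eta(u+\eta)}{1-\eta^2}.$$

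Write $b'=a-b-1=\eta(u^{-1}+\eta)/(1-\eta^2)$, $\mathbf V=\mathbf S_0+\mathbf X(u)$ and $\mathbf Y=\mathbf S_b-\mathbf X(u)$. The deformed $\mathbf V$ equals $a\mathbf V-b\mathbf J-b'\mathbf S_0$. Its coefficients sum to one, so its square is

$$a\mathbf V^2-b\mathbf J^2-b'\mathbf S_0^2+ab\,\mathbf Y^2+ab'\,\mathbf X^2-bb'\,\mathbf S_b^2 .$$

Using $\mathbf J^2=\mathbf S_0^2=\frac34$ and $bb'=a\eta^2/(1-\eta^2)$, we obtain on $\mathcal H_s$

$$\kappa^\eta(m_\eta(u))=a\Big[\kappa(u)+\frac{\eta\,(u^{-1}\mathbf X^2+u\mathbf Y^2)-2\eta^2\,\mathbf X\cdot\mathbf Y}{1-\eta^2}\Big].\tag{C1}$$

Let $W(u)=|u|^{-1}\mathbf X^2+|u|\mathbf Y^2$, so that $\pm2\mathbf X\cdot\mathbf Y\le W$. Fix a state and define

$$\epsilon=\max_{u\in\mathcal U}\langle\kappa(u)\rangle,\qquad y(u)=\frac{\theta}{1+\theta}\langle W(u)\rangle,\qquad y_*=\max_{[-2r,-1]}y,\qquad\lambda=\frac{1+\theta}{1-\theta}.$$

By (B2), $\epsilon\ge0$. For $u\in\mathcal U$, equation (C1) gives

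$$\langle\kappa^\eta(m_\eta(u))\rangle\le\begin{cases}a\,[\epsilon+\lambda y(u)],&\eta u>0,\\[2pt] a\,[\epsilon-y(u)],&\eta u<0.\end{cases}\tag{C2}$$

Since $r\ge4$, we have $\lambda\le1.004$ and $0.98\le a\le1.02$ on $\mathcal U$. At $u=\pm1$, the value of $a$ is exactly $\lambda$ in the first line of (C2) and $\lambda^{-1}$ in the second.

The operator $Q^\eta(m_\eta(r))$ involves the points $u=r$ and $u=-m_\eta(m_\eta(r))$. The latter lies in $[-2r,-1]$.

**Step 1: $\eta=-\theta$.** Inserting (C2) into the two inequalities (B2) bounds $y$ at the positive points:

$$y(1)\le(1+\lambda^2)\epsilon+\lambda^3y(-1),\qquad y(r)\le2.1\,\epsilon+1.1\,y_* .$$

**Step 2: $\eta=+\theta$.** From (C2) and Step 1,

$$\langle Q^\theta(1)\rangle\le(\lambda+\lambda^{-1}+\lambda^2+\lambda^4)\,\epsilon+(\lambda^5-\lambda^{-1})\,y(-1)\le4.1\,\epsilon+13\,\theta y_*,$$

$$\langle Q^\theta(m_\theta(r))\rangle\le1.02\,[2\epsilon+\lambda y(r)]\le4.2\,\epsilon+1.2\,y_* .$$

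The extra factor $\theta$ in the first line compensates the large coefficient $R^4$ in (B3).

**Step 3.** Apply (B3) for $\eta=\theta$, with $R=m_\theta(r)\le r$ and $v=m_\theta(u_*)$, where $u_*\in[-2r,-1]$ satisfies $y(u_*)=y_*$. This gives

$$0\le1.02\,\epsilon-0.98\,y_*+\frac{r^4}{25}(4.1\,\epsilon+13\,\theta y_*)+\frac18(4.2\,\epsilon+1.2\,y_*)\le0.171\,r^4\epsilon-0.57\,y_* .$$

Hence $y_*\le0.3\,r^4\epsilon$. Finally, $\mathbf S_b=\mathbf X+\mathbf Y$ implies

$$\tfrac12\langle\mathbf S_b^2\rangle\le\langle W(-1)\rangle\le\frac{1+\theta}{\theta}\,y_*\le r^8\epsilon ,$$

which is (10). ∎

## Appendix D. Proof of (14) and (16)

We now apply Appendix B to the bath alone, for which $u^2T(u)=\mathbf X(u)^2$ and $T(0)=\mathbf B^2$. The couplings may be taken distinct, since $\beta$ and $F(t)$ at fixed $t$ depend continuously on them.

Consider a joint eigenstate. Let $\omega$ be its eigenvalue of $\mathbf B^2$, and let $\xi(\zeta)$ be its eigenvalue of

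$$\mathbf X(1/\zeta)^2=\Big(\sum_j\frac{A_j}{A_j-\zeta}\mathbf S_j\Big)^2 .$$

In particular $\xi(0)=S_b(S_b+1)$. We show that a small $\omega$ forces $\xi$ to be small at all the points needed in (11).

**A bound off the real axis.** The function $f(1/\zeta)$ has Schwarzian derivative $-2\xi/\zeta^2=-2\omega\zeta^{-4}+O(\zeta^{-5})$. It can therefore be normalized to $\zeta+\omega/(3\zeta)+O(\zeta^{-2})$.

Let $h$ be its inverse on the face that borders $\zeta=\infty$. Then $h$ maps $\mathbb H$ into $\mathbb H$, and its Nevanlinna representation reads

$$h(z)=z+\int\frac{d\mu(s)}{s-z},\qquad\mu\ge0,\quad\mu(\mathbb R)=\frac\omega3 .$$

The $k$-th derivative of $h(z)-z$ is thus bounded by $k!\,\omega/(\mathrm{Im}\,z)^{k+1}$.

If $\mathrm{Im}\,\zeta\ge4\sqrt\omega$, Rouché's theorem provides a point $z$ with $h(z)=\zeta$ and $|z-\zeta|<\frac12\mathrm{Im}\,\zeta$. At this point $|h'|\ge\frac34$ and $2\xi/\zeta^2=\{h,z\}/h'^2$. With the reflection symmetry of $\xi$, we obtain

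$$|\xi(\zeta)|\le\frac{C\omega|\zeta|^2}{|\mathrm{Im}\,\zeta|^4}\qquad\text{for }|\mathrm{Im}\,\zeta|\ge4\sqrt\omega .\tag{D1}$$

**A bound on the real axis.** Let $\zeta_0=0$, or $\zeta_0=1/u$ with $u\in\mathcal U$. On the circle $\zeta=\zeta_0+e^{i\varphi}/(2r)$ we have $|A_j/(A_j-\zeta)|\le4$, and so $|\xi|\le12N^2$.

By (D1) we also have $|\xi|\le Cr^4\omega/\sin^4\varphi$, except on a fraction $q\le8r\sqrt\omega$ of the circle. Since $\ln|\xi|$ is subharmonic in the disc,

$$\ln\xi(\zeta_0)\le C+\ln(r^4\omega)+q\ln\frac{12N^2}{r^4\omega}.$$

The last term is bounded if $r^4\omega\le1$ and $r\sqrt\omega\ln N\le1$. Under these conditions, $\xi(\zeta_0)\le C_1r^4\omega$ with a numerical constant $C_1\ge1$.

**Proof of (14).** Put $\omega_0=\min\{(2C_1r^4)^{-1},(r\ln N)^{-2}\}$. Split $\phi=\phi_<+\phi_>$ according to whether $\mathbf B^2\le\omega_0$ or not.

On the first subspace $S_b(S_b+1)\le\frac12$, so $\phi_<$ is a singlet. There we also have $\mathbf X(u)^2\le C_1r^4\mathbf B^2$ for $u\in\mathcal U$. The triangle inequality and (11) give

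$$\Delta\le2C_1r^{12}\langle\phi_<|\mathbf B^2|\phi_<\rangle+2\|\phi_>\|^2\le C\,(r^{12}+\omega_0^{-1})\,\beta ,$$

which is (14). ∎

**Proof of (16).** Order the $x_j$. Let $u_0=0$, and let $u_m$ be the midpoint of $(x_{2m-1},x_{2m})$ for $1\le m\le N/2$.

Along the real axis, $f$ reverses its direction at each $x_j$. The faces at $u_0$ and $u_m$ are therefore mapped to opposite half-planes, so they are different. Lemma 1 and the Cauchy–Schwarz inequality yield

$$\Big(\sum_{m\ge1}u_m^{-2}\Big)^2\le\frac\omega3\Big[\sum_{m\ge1}\frac{\tau(u_m)}3+\sum_{\substack{m,n\ge1\\ m\ne n}}\frac1{(u_m-u_n)^2}\Big].$$

The left side is at least $cN^2r^{-4}$. Since $\tau(u_m)\le\big(\sum_j|u_m-x_j|^{-1}\big)^2\le Cd^{-2}\ln^2N$, the bracket is at most $CNd^{-2}\ln^2N$. ∎

## Appendix E. Proof of (15)

If $\Delta=0$, the short-time expansion gives $\beta=0$. We assume $\Delta>0$ and set $\ell=\ln(N/\Delta)$.

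Write $D=2\mathbf S_0\cdot\mathbf X$, so that $\kappa=\mathbf X^2+D$, and let $\|\mathbf X\psi\|^2=\langle\psi|\mathbf X^2|\psi\rangle$. We shall use

$$PDP=0,\qquad\|DP\psi\|=\|\mathbf XP\psi\|,\qquad\|D\psi\|\le\sqrt3\,\|\mathbf X\psi\| .$$

These imply $|\langle\psi|D|\psi\rangle|\le2\sqrt3\,\|\mathbf X\psi\|\,\|(1-P)\psi\|$, and hence

$$\big|\langle\psi|\kappa|\psi\rangle-\|\mathbf X\psi\|^2\big|\le\tfrac12\|\mathbf X\psi\|^2+6\|(1-P)\psi\|^2 .\tag{E1}$$

**Derivatives.** Suppose that $\|\psi\|\le1$, $0<\rho\le1$, $\nu\ge\sqrt\Delta$, and $\|\mathbf X(u)\psi\|\le\nu$ on $[-\rho,0]$. Then on this interval

$$\rho^k\|\partial_u^k\mathbf X(u)\psi\|\le C\ell^{2k}\nu,\qquad k=1,2.\tag{E2}$$

Indeed, $\mathbf X(u)\psi=-\sum_{n\ge1}u^n\sum_jA_j^n\mathbf S_j\psi$, and the $n$-th coefficient has norm at most $N2^{-n}$. Truncation at a degree $n=O(\ell)$ changes the function and its first two derivatives by less than $\sqrt\Delta$. Equation (E2) then follows from Markov's inequality $\max\|p'\|\le2n^2\rho^{-1}\max\|p\|$ for polynomials of degree $n$ on an interval of length $\rho$.

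**A single eigenstate.** Let $\psi\in\mathcal H_s$ be a normalized joint eigenvector of the $\kappa(u)$. Put $\chi=(1-P)\psi$ and $\nu=\min\{1,\max_{[-1,0]}\|\mathbf X(u)\psi\|\}$. We claim that

$$\nu^2\le\Delta+C\ell^8\|\chi\|^2 .\tag{E3}$$

Assume $\nu>\sqrt\Delta$. Let $u=-\rho$ be the negative point nearest to zero at which $\|\mathbf X\psi\|=\nu$, and evaluate all operators there. The eigenvalue satisfies $|\kappa|\le3\nu$. From $\mathbf X^2\psi=(\kappa-D)\psi$ we get $\|\mathbf X^2\psi\|\le5\nu$.

Let $\mathbf X_k=\sum_jw_j^k\mathbf S_j$ with $w_j=u/(u-x_j)$. Since $u\partial_uw_j=w_j-w_j^2$, equation (E2) gives $\|\mathbf X_2\psi\|\le C\ell^2\nu$ and $\|\mathbf X_3\psi\|\le C\ell^4\nu$.

The commutators $[X_k^a,X_l^b]=i\varepsilon_{abc}X_{k+l}^c$ yield the identity

$$\sum_bX^b\,\mathbf X^2X^b=(\mathbf X^2)^2+2\mathbf X_2^2-2\,\mathbf X\cdot\mathbf X_3 .$$

Thus $\sum_{a,b}\|X^aX^b\psi\|^2\le C\ell^4\nu^2$. Applying $X^a$ to $\mathbf X^2\psi=(\kappa-D)\psi$, and writing $|\mathbf X|=(\mathbf X^2)^{1/2}$, we find

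$$\big\||\mathbf X|^3\chi\big\|\le\big\||\mathbf X|^3\psi\big\|\le C\ell^2\nu .$$

Next, project the eigenvalue equation with $1-P$:

$$DP\psi=\big[\kappa-\mathbf X^2-(1-P)D\big]\chi .$$

Using $2\|\mathbf X\chi\|\le\|\chi\|+\|\mathbf X^2\chi\|$, and $x^2\le L^2+x^3/L$ for $x\ge0$ and $L>0$, we obtain

$$\nu\le\|DP\psi\|+\|\mathbf X\chi\|\le5\|\chi\|+3\|\mathbf X^2\chi\|\le(5+3L^2)\|\chi\|+C\ell^2\nu/L .$$

The choice $L=2C\ell^2$ proves (E3).

**Superpositions.** Replace $A_j$ by $A_j+\eta$ in $[H,\kappa(u)]=0$ and differentiate at $\eta=0$. This gives

$$[\mathbf S_0\cdot\mathbf S_b,\kappa(u)]=-[H,\partial_\eta\kappa(u)].$$

The right side has zero time average. By (7), $\overline P$ therefore commutes with all $\kappa(u)$ on $\mathcal H_s$. Choose a common orthonormal eigenbasis $\psi_n$, with associated $\chi_n$ and $\nu_n$.

Let $\Psi_0=\sum_nc_n\psi_n$ be the component of $\Psi$ in $\mathcal H_s$. By (6), $\|\Psi-\Psi_0\|^2\le4\Delta$. Sectors of different total spin contribute additively to $1-F$, so

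$$\sum_n|c_n|^2\|\chi_n\|^2\le1-\overline F\le\Delta .$$

Equation (E3) then gives $\sum_n|c_n|^2\nu_n^2\le C\ell^8\Delta$.

Write $\Psi_0=\Psi_1+\Psi_2$, where $\Psi_1$ collects the terms with $\nu_n<1$. Then $\|\Psi_2\|^2\le C\ell^8\Delta$. Applying (E1) to each $\psi_n$ gives $\langle\Psi_1|\kappa(u)|\Psi_1\rangle\le C\ell^8\Delta$ on $[-1,0]$.

Since $(1-P)\Psi_1=-(1-P)\Psi_2$, applying (E1) to $\Psi_1$ gives $\|\mathbf X(u)\Psi_1\|^2\le C\ell^8\Delta$ on the same interval. Because $\mathbf B=-\partial_u\mathbf X(0)$, equation (E2) yields $\|\mathbf B\Psi_1\|^2\le C\ell^{12}\Delta$. Finally,

$$\sqrt\beta\le2\|\mathbf B\Psi_1\|+\|\Psi_2\|+\|\Psi-\Psi_0\|\le C\ell^6\sqrt\Delta ,$$

which is (15). ∎
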